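\documentclass[12pt,DIV10,final]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[final]{hyperref}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\un}{\mathsf{u}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\lP}{\mathsf{P}}
\newcommand{\lQ}{\mathsf{Q}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\begin{document}

\title{Hazard-Free Adders of Constant Depth Need Superlinearly Many Gates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  \noindent
  \textbf{Abstract.}\,
  This paper settles the monotone and the hazard-free case of an old
  question in circuit complexity: can two $n$-bit numbers be added in
  constant depth with $O(n)$ gates of unbounded fan-in? Since 1983 it
  has been known that $O(n)$ wires are not enough, but that result
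  leaves the number of gates undetermined. We show that, for every
  fixed depth $d \geq 3$, the smallest hazard-free circuits for the $n$
  carries have $\Theta(n\lambda_{d-1}(n))$ gates, and so do the
  smallest monotone ones. Here, $\lambda_2, \lambda_3, \lambda_4,
  \ldots$ are the inverse Ackermann functions $\log$, $\log\log$,
  $\log^*$, and so on. For arbitrary circuits we obtain two partial
  results. In depth three the answer is $\Theta(n \log n)$, and in any
  constant depth a linear number of gates requires a linear number of
  negations.
\end{abstract}

\section{Introduction}\label{sec:intro}

Whether binary addition has constant-depth circuits with a linear
number of gates is a question that goes back to the work of Chandra,
Fortune, and Lipton~\cite{CFL83,CFL85}. The circuits in question
consist of negations and of AND and OR gates with unbounded fan-in. The
whole difficulty of addition lies in the carries
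\begin{equation}\label{eq:carry}
  c_0 = 0, \qquad c_j = g_j \vee (p_j \wedge c_{j-1})
  \quad \text{for } 1 \leq j \leq n,
\end{equation}
where $g_j$ says that position $j$ generates a carry and $p_j$ says
that it propagates one. Writing each $c_j$ in disjunctive normal form
gives depth two and about $n^2/2$ gates. Chandra, Fortune, and Lipton
showed that a larger constant depth brings the size down to $n$ times
the inverse of any given primitive recursive function. Interest in
removing this last factor also comes from logic, because linear size
and constant depth correspond to first-order logic with two variables
and arbitrary numerical predicates~\cite{KLPT06}. For the role of the
question in the theory of regular languages see
e.g.~\cite{Koucky09,KPT05}.

If size means the number of wires, then the answer was found at once.
The graph underlying an adder is a weak superconcentrator, and Dolev,
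Dwork, Pippenger, and Wigderson~\cite{DDPW83} proved that such graphs
cannot have both constant depth and linearly many edges. However, no
argument about connectivity alone can give a superlinear bound for
gates. For instance, the $n$ prefix disjunctions
$g_1 \vee \cdots \vee g_j$ require the same connectivity, and they are
computed by $n$ gates in depth one. Kouck\'y, Pudl\'ak, and
Th\'erien~\cite{KPT05} showed that the two measures differ even for
regular languages.

The closest earlier lower bounds for gates are due to Chaudhuri and
Radhakrishnan~\cite{CR96}. Their method of deterministic restrictions
applies to functions which remain hard after a fraction of the
variables has been fixed. It does not apply directly to the carries,
since fixing a small fraction of the positions can cut the computation
into independent pieces of bounded length. We know of no published
superlinear bound on the number of gates for the carries in any depth
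greater than two, not even for monotone circuits.

We answer the question for hazard-free circuits. Such a circuit must
deliver a stable output whenever its stable inputs determine the
result, even if all other inputs are unstable; see~\cite{IKL19} for the
complexity theory of this model. Every monotone circuit is hazard-free.
Our proof has two ingredients. The first is to follow a pair of inputs
from an output down to a variable, as in the game of Karchmer and
Wigderson~\cite{KW90} and in its hazard-free version by Ikenmeyer,
Komarath, and Saurabh~\cite{IKS23}. The second is the lower bound of
Alon and Schieber~\cite{AS87} for coverings by intervals, which belongs
to the study of range queries begun by Yao~\cite{Yao82}. The new step
connects the two. We assign to every gate a \emph{single} interval, its
kernel, however many wires meet at this gate, and we show that the
kernels form a covering.

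Theorem~\ref{thm:main} is the resulting trade-off: for every fixed
$d \geq 3$, the minimal number of gates in a hazard-free circuit of
depth $d$ for the carries is $\Theta(n\lambda_{d-1}(n))$, and monotone
circuits attain this bound. Thus depths three, four, and five need
$\Theta(n \log n)$, $\Theta(n \log\log n)$, and $\Theta(n \log^* n)$
gates, respectively. By Corollary~\ref{cor:add}, no hazard-free adder
has constant depth and linear size.

For circuits which may have hazards we fall short of the original
question: we do not decide it for depth four or more. What we prove is
the following. By Theorem~\ref{thm:neg}, constant depth and linear size
are impossible with $o(n)$ negations. By Theorem~\ref{thm:three}, the
bound $\Theta(n \log n)$ for depth three holds without any restriction
on the circuit.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Circuits and hazards}

A \emph{circuit} is a finite directed acyclic graph with a list of
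distinguished nodes, its \emph{outputs}. Every node is a variable, a
constant, a \emph{negation} with one argument, or a \emph{gate}. A gate
is an AND or an OR with any number of arguments. The \emph{size} of a
circuit is its number of gates. The \emph{depth} of a node is the
maximal number of gates on a path ending at this node, and the depth of
a circuit is the maximal depth of its nodes. In particular, negations
contribute neither to the size nor to the depth. By a circuit of depth
$d$ we always mean one of depth at most $d$. A circuit without
negations is \emph{monotone}.

We evaluate circuits over the three values $0 < \un < 1$, where $\un$
stands for an unstable signal. An AND gate takes the minimum, an OR
gate takes the maximum, and a negation exchanges $0$ and $1$ and fixes
$\un$. The value of a node $v$ at an input $x$ is denoted by $v(x)$. A
\emph{resolution} of $x$ is a Boolean input obtained by replacing each
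occurrence of $\un$ by $0$ or by $1$. Induction along the circuit
shows:
\begin{equation}\label{eq:res}
  \text{if } v(x) \in \{0,1\}, \text{ then } v(y) = v(x)
  \text{ for every resolution } y \text{ of } x.
\end{equation}
A circuit is \emph{hazard-free} if its outputs satisfy the converse:
whenever an output $v$ has the same value $b$ at all resolutions of
$x$, then $v(x) = b$. In a monotone circuit we have $v(x) = 1$ if and
only if $v$ is $1$ at the least resolution of $x$, and $v(x) = 0$ if
and only if $v$ is $0$ at the greatest one. Hence monotone circuits are
hazard-free.

\paragraph{Intervals and coverings}

An \emph{interval} is a nonempty set $[i,j] = \{i, \ldots, j\}$ of
integers. Finitely many intervals which pairwise intersect have a
common element, namely their largest left end. A \emph{$k$-covering} of
an interval $S$ is a family of subsets of $S$ such that every interval
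contained in $S$ is a union of at most $k$ members of the family. Let
$\kappa_k(n)$ be the least cardinality of a $k$-covering of $[1,n]$.

Let $F_0(t) = 2t$ and $F_1(t) = t^2$. For $k \geq 2$ we put
$F_k(0) = 1$ if $k$ is even, $F_k(0) = 2$ if $k$ is odd, and
\begin{equation*}
  F_k(t+1) = F_{k-2}(F_k(t)), \qquad
  \lambda_k(n) = \min \{\, t \mid F_k(t) \geq n \,\}.
\end{equation*}
Up to additive constants, $\lambda_2$, $\lambda_3$, and $\lambda_4$ are
$\log$, $\log\log$, and $\log^*$. Every $\lambda_k$ tends to infinity.
We have $F_k(t+1) \geq 2F_k(t)$ for $k \geq 2$, and therefore
$\lambda_k(2n) \leq \lambda_k(n) + 1$. The following is the only result
which we use without proof.

\begin{theorem}[Alon and Schieber {\cite[Section~2.2]{AS87}}]\label{thm:AS}
  For every fixed $k \geq 2$ we have
  $\kappa_k(n) = \Omega(n\lambda_k(n))$.
\end{theorem}

\paragraph{Carries}

A \emph{carry circuit} has the $2n$ variables
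$g_1, p_1, \ldots, g_n, p_n$, and its $n$ outputs compute the Boolean
functions $c_1, \ldots, c_n$ from~\eqref{eq:carry}. We read an input as
a word whose \emph{letter} at position $i$ is the pair $(g_i,p_i)$. The
letter $\lP = (0,1)$ passes on the incoming carry, whereas the letter
$(b,b)$ sets the carry to $b$.

\begin{definition}\label{def:test}
  Let $I = [i,j] \subseteq [1,n]$ and $b \in \{0,1\}$. The \emph{test}
  $x_{I,b}$ is the input with the letter $(b,b)$ at position $i$, the
  letter $\lP$ at the other positions of $I$, and $(\un,\un)$ at all
  positions outside $I$. A circuit is \emph{stable on $I$} if its
  $j$-th output has the value $b$ at $x_{I,b}$ for both values of $b$.
\end{definition}

All resolutions of $x_{I,b}$ satisfy $c_j = b$. Thus a hazard-free
carry circuit is stable on every interval.

\section{Hazard-Free Circuits}\label{sec:hf}

This section determines the size of hazard-free carry circuits for
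every fixed depth. We begin with the upper bound, for which no
negations are needed. Then we show that negations do not help as long
as they cause no hazards. The main lemma for the lower bound will be
used again in Section~\ref{sec:arb}.

\subsection{Circuits without negations}\label{sec:upper}

The recursive division into blocks below is the one of
\cite{AS87,CFL85}. Some care is needed because each round of splitting
may cost only one unit of depth.

A \emph{scheme of height $k$} for $[1,n]$ consists of sets
$\cI_0, \ldots, \cI_k$ of intervals in $[1,n]$, where $\cI_0$ is the
set of singletons and $\cI_k$ contains all prefixes $[1,j]$. In
addition, every $I \in \cI_h$ with $h \geq 1$ comes with a partition
into members of $\cI_0 \cup \cdots \cup \cI_{h-1}$, called its
\emph{parts}. The \emph{cost} of the scheme is the total number of
parts in all these partitions.

\begin{lemma}\label{lem:scheme}
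  For every fixed $k \geq 2$ there are schemes of height $k$ for
  $[1,n]$ with cost $O(n(\lambda_k(n)+1))$.
\end{lemma}

\begin{proof}
  Splitting all prefixes into singletons gives a scheme of height $1$
  with cost at most $n^2$. For $k = 2$ we split every prefix into
  dyadic intervals according to the binary expansion of its length, and
  we split every dyadic interval into singletons.

  Let now $k \geq 3$, $r = \lambda_k(n)$, and $n_t = F_k(t)$. The only
  block of level $r$ is $[1,n]$. A block of level $t \geq 1$ is cut
  from left to right into blocks of level $t-1$. All of them have
  length $n_{t-1}$, except that the last one may be shorter. We put all
  blocks into $\cI_1$ and split them into singletons. This costs at
  most $n$ per level.

  Consider a block $B$ of level $t \geq 1$ which is cut into $m+1$
  blocks, so that $m\, n_{t-1} \leq \abs{B} \leq n_t$. If $m \geq 1$,
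  we treat the first $m$ of these blocks as single positions and apply
  a scheme of height $k-2$ to them. Its intervals go into
  $\cI_2, \ldots, \cI_{k-1}$. If $k = 3$, then $n_t = n_{t-1}^2$ and
  the cost is at most $m^2 \leq m\, n_{t-1} \leq \abs{B}$. If
  $k \geq 4$, then $m \leq F_{k-2}(n_{t-1})$ yields
  $\lambda_{k-2}(m) \leq n_{t-1}$, and the cost is $O(\abs{B})$ by
  induction. In both cases we spend $O(n)$ per level.

  It remains to split a prefix $[1,j]$. For each $t \geq 1$ we take the
  piece of the level-$t$ block of $j$ which lies to the left of the
  level-$(t-1)$ block of $j$. This piece is empty or belongs to
  $\cI_{k-1}$. The rest of $[1,j]$ lies in a block of level $0$ and
  hence consists of at most two singletons. Thus every prefix has at
  most $r+2$ parts.
\end{proof}

\begin{lemma}\label{lem:upper}
  A scheme of height $k \geq 1$ and cost $s$ yields a monotone carry
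  circuit of depth $k+1$ and size at most $6s$.
\end{lemma}

\begin{proof}
  For a set $S$ of positions let $E_S = \bigvee_{i \in S} g_i$ and
  $P_S = \bigwedge_{i \in S} p_i$. For an interval $I$ let $G_I$ and
  $H_I$ be the carry leaving $I$ when the carry entering $I$ is $0$ and
  $1$, respectively. Thus $G_I = 1$ if and only if some $i \in I$ has
  $g_i = 1$ and all later positions of $I$ have $p = 1$. Dually,
  $H_I = 0$ if and only if some $i \in I$ has $g_i = p_i = 0$ and all
  later positions of $I$ have $g = 0$. It follows that
  \begin{equation}\label{eq:switch}
    G_I = H_I \wedge E_I \qquad \text{and} \qquad H_I = G_I \vee P_I.
  \end{equation}
  If $J$ ranges over the parts of $I$ and if $S(J)$ is the set of
  positions in $I$ to the right of $J$, then the same description gives
  \begin{equation}\label{eq:split}
    G_I = \bigvee_J \big(G_J \wedge P_{S(J)}\big)
    \qquad \text{and} \qquad
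    H_I = \bigwedge_J \big(H_J \vee E_{S(J)}\big).
  \end{equation}

  For every $I \in \cI_h$ with $h \geq 1$ we use four gates for $E_I$,
  $P_I$, $G_I$, and $H_I$, and one gate for each bracket
  in~\eqref{eq:split}. We show by induction on $h$ that the brackets
  have depth at most $h$. For a part $J = \{i\}$ from $\cI_0$ we have
  $G_J = g_i$ and $H_J = g_i \vee p_i$, and both brackets are gates of
  depth one. For any other part we apply~\eqref{eq:switch}. The bracket
  $G_J \wedge P_{S(J)}$ becomes a single AND gate whose arguments are
  the arguments of the AND gate $H_J$, the gate $E_J$, and the
  variables $p_i$ with $i \in S(J)$. All of these have depth at most
  $h-1$. In the same way, $H_J \vee E_{S(J)}$ becomes a single OR gate
  over the arguments of $G_J$, the gate $P_J$, and variables. The
  outputs are the gates $G_{[1,j]}$.
\end{proof}

\subsection{The main result}\label{sec:lower}

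We now turn to the lower bound, and we first describe the idea. A node
serves an interval if it tells the two tests of this interval apart.
Tests of disjoint intervals have a common resolution, so all intervals
served by one node must intersect. Their intersection is the kernel of
the node. The same reasoning shows that the kernel of a gate meets the
kernels of its arguments. Every interval $[i,j]$ is served along a path
from the $j$-th output to a variable at position $i$. The kernels on
this path stay inside $[i,j]$ and lead from $j$ to $i$ without a gap.
Hence they cover $[i,j]$.

\begin{lemma}\label{lem:kernel}
  Let $d \geq 2$ and let $C$ be a circuit of depth $d$ in the variables
  $g_1, p_1, \ldots, g_n, p_n$. Let $S_1, \ldots, S_r \subseteq [1,n]$
  be disjoint intervals such that $C$ is stable on every interval
  contained in one of them. Then the size of $C$ is at least
  \begin{equation*}
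    \sum_{t=1}^{r} \big( \kappa_{d-1}(\abs{S_t}) - \abs{S_t} \big).
  \end{equation*}
\end{lemma}

\begin{proof}
  We say that a node $v$ \emph{serves} an interval $I$ if
  $\{v(x_{I,0}), v(x_{I,1})\} = \{0,1\}$. If $I$ and $J$ are disjoint,
  then any two tests $x_{I,a}$ and $x_{J,b}$ have a common resolution.
  By~\eqref{eq:res} we obtain for every node $v$:
  \begin{equation}\label{eq:meet}
    \text{if } \{v(x_{I,a}), v(x_{J,b})\} = \{0,1\},
    \text{ then } I \cap J \neq \emptyset.
  \end{equation}
  In particular, the intervals served by $v$ pairwise intersect. If
  there is at least one of them, then their intersection is an interval
  $K(v)$, the \emph{kernel} of $v$. A negation serves the same
  intervals as its argument. The variables $g_i$ and $p_i$ serve
  exactly the intervals with left end $i$, and their kernel is $\{i\}$.

  \begin{claim}\label{clm:down}
    If a gate $v$ serves $I$, then some argument of $v$ serves $I$.
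  \end{claim}

  \noindent
  \textit{Proof of Claim~\ref{clm:down}.}
  By duality we may assume that $v$ is an OR gate. At one test of $I$
  it has the value $1$, and so has some argument $w$. At the other test
  $v$ has the value $0$, and so have all its arguments. Thus $w$ serves
  $I$.~~~$\diamond$

  \begin{claim}\label{clm:touch}
    Let $w$ be an argument of a gate $v$. If both nodes have a kernel,
    then $K(v) \cap K(w) \neq \emptyset$.
  \end{claim}

  \noindent
  \textit{Proof of Claim~\ref{clm:touch}.}
  Again let $v$ be an OR gate. Suppose that $w$ serves $I$ and that $v$
  serves $J$. We choose $a$ and $b$ with $w(x_{I,a}) = 1$ and
  $v(x_{J,b}) = 0$. Then $v(x_{I,a}) = 1$, and~\eqref{eq:meet} shows
  that $I$ meets $J$. Therefore the intervals which are served by at
  least one of $v$ and $w$ pairwise intersect. They have a common
  element, and this element lies in both kernels.~~~$\diamond$

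  \medskip

  Let $I = [i,j] \subseteq S_t$ with $i < j$. The $j$-th output serves
  both $I$ and $[j,j]$, so its kernel is $\{j\}$. By
  Claim~\ref{clm:down} there is a path from this output down to a
  variable on which every node serves $I$. The variable is $g_i$ or
  $p_i$. Omitting the negations from the path leaves nodes
  $v_0, \ldots, v_h$, where $v_0, \ldots, v_{h-1}$ are gates and hence
  $h \leq d$. We have $K(v_0) = \{j\}$ and $K(v_h) = \{i\}$, all
  kernels are contained in $I$, and consecutive kernels intersect by
  Claim~\ref{clm:touch}. Since $i < j$, this forces $h \geq 2$. The
  union $K(v_1) \cup \cdots \cup K(v_{h-1})$ is an interval inside $I$
  which contains $i$ and $j$. Thus it is equal to $I$.

  We conclude that the singletons in $S_t$, together with those kernels
  of gates which are contained in $S_t$, form a $(d-1)$-covering of
  $S_t$. Hence at least $\kappa_{d-1}(\abs{S_t}) - \abs{S_t}$ gates
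  have their kernel in $S_t$. Kernels are nonempty, so no gate is
  counted for two values of $t$.
\end{proof}

\begin{theorem}\label{thm:main}
  Let $d \geq 3$ be fixed. The minimal size of a hazard-free carry
  circuit of depth $d$ is $\Theta(n\lambda_{d-1}(n))$. The same holds
  for monotone carry circuits.
\end{theorem}

\begin{proof}
  Lemma~\ref{lem:scheme} and Lemma~\ref{lem:upper} with $k = d-1$ give
  a monotone, and hence hazard-free, circuit of this size. Conversely,
  Lemma~\ref{lem:kernel} with the single interval $[1,n]$ shows that
  every hazard-free carry circuit of depth $d$ has at least
  $\kappa_{d-1}(n) - n$ gates. This is $\Omega(n\lambda_{d-1}(n))$ by
  Theorem~\ref{thm:AS}.
\end{proof}

An \emph{adder} is a circuit which receives the digits $y_i$ and $z_i$
of two $n$-bit numbers and outputs the digits of their sum; position
$1$ is the least significant one. Passing from carries to adders
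changes the depth by at most one.

\begin{corollary}\label{cor:add}
  Let $d \geq 4$ be fixed. The minimal size of a hazard-free adder of
  depth $d$ is $\Omega(n\lambda_{d-1}(n))$ and
  $O(n\lambda_{d-2}(n))$. In particular, hazard-free adders of constant
  depth and linear size do not exist.
\end{corollary}

\begin{proof}
  For the lower bound let $m = \lfloor n/2 \rfloor$. For $i \leq m$ we
  use $(g_i,p_i)$ as the pair of digits at position $2i-1$, and we fix
  the digits at all other positions to $(0,1)$. As the $j$-th output we
  take the negation of the sum digit at position $2j$. It has the value
  $b$ at all resolutions of $x_{[i,j],b}$. Since the adder is
  hazard-free, the new circuit is stable on all intervals in $[1,m]$.
  By Lemma~\ref{lem:kernel} and Theorem~\ref{thm:AS} its size is
  $\Omega(m\lambda_{d-1}(m)) = \Omega(n\lambda_{d-1}(n))$.

  For the upper bound we substitute $g_i = y_i \wedge z_i$ and
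  $p_i = y_i \vee z_i$ into the circuit from Lemma~\ref{lem:upper} for
  $k = d-2$. The result is monotone and has depth $d$. The highest
  digit of the sum is $c_n$, and the lowest is $y_1 \oplus z_1$. Let
  $2 \leq j \leq n$ and $I = [1,j-1]$. We write the $j$-th digit
  $y_j \oplus z_j \oplus c_{j-1}$ as the disjunction of its four
  minterms, with $G_I$ for $c_{j-1}$ and $\neg(H_I \wedge E_I)$ for
  $\neg c_{j-1}$. This is hazard-free. Indeed, $y_j$, $z_j$, and
  $c_{j-1}$ depend on disjoint sets of variables. If their parity is
  constant on the resolutions of some input, then so is each of them,
  and the monotone circuits $G_I$ and $H_I \wedge E_I$ both deliver the
  value of $c_{j-1}$.

  Distributivity and De Morgan's laws hold over $\{0,\un,1\}$. They
  turn the above expression into a single OR of AND gates. Each of
  these AND gates arises from an argument of $G_I$, from the negation
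  of an argument of $H_I$, or from $\neg E_I$ by adding two literals in
  $y_j$ and $z_j$. The depth is therefore still $d$, and the number of
  new gates is linear in the cost of the scheme.
\end{proof}

\section{Arbitrary Circuits}\label{sec:arb}

In this section circuits may have hazards, and only their Boolean
behaviour matters. We first combine Lemma~\ref{lem:kernel} with
restrictions in order to remove a sublinear number of negations. After
that we give a separate argument for depth three which allows any
number of negations.

\subsection{Deterministic restrictions}

The next lemma is a qualitative form of the method of Chaudhuri and
Radhakrishnan~\cite{CR96}. We include a proof in order to have the
precise statement which we need.

\begin{lemma}\label{lem:restrict}
  For all $c, d \in \mathbb{N}$ and $\delta > 0$ there is a number $M$
  with the following property. In every circuit with $2n$ variables and
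  at most $cn$ gates one can fix at most $\delta n$ variables such
  that, afterwards, the Boolean function at each node of depth at most
  $d$ depends on at most $M$ variables.
\end{lemma}

\begin{proof}
  We use induction on $d$. For $d = 0$ we take $M = 1$. Let $d \geq 1$.
  We first fix at most $\delta n/3$ variables such that all nodes of
  smaller depth depend on at most $M'$ variables. Fixing more variables
  preserves this property.

  Let $v$ be a gate of depth $d$. A \emph{trigger} of $v$ is a pair
  $(w,b)$ with the following properties: $w$ is a variable or a gate
  whose function is currently not constant, it feeds into $v$ directly
  or through negations, and for $w = b$ this argument of $v$ is $1$ if
  $v$ is an OR gate and $0$ if $v$ is an AND gate. At most $2(c+2)n$
  pairs occur as triggers. We can \emph{pull} a trigger $(w,b)$ by
  fixing at most $M'$ variables such that $w$ becomes the constant $b$.
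  Then all gates with this trigger become constant.

  Choose positive integers $K \geq 3cM'/\delta$ and
  $W \geq 6K(c+2)M'/\delta$. A gate of depth $d$ is \emph{wide} if it
  is not constant and has at least $W$ triggers. Fixing variables never
  makes a gate wide. As long as some pair is a trigger of at least $K$
  wide gates, we pull it. This happens at most $cn/K$ times. When it
  stops, double counting shows that at most $2K(c+2)n/W$ wide gates are
  left. We eliminate them by pulling at most one trigger for each. Each
  of the two phases fixes at most $\delta n/3$ variables. In the end no
  gate is wide, and we can take $M = WM'$.
\end{proof}

\begin{theorem}\label{thm:neg}
  For all $c, d \in \mathbb{N}$ there is an $\varepsilon > 0$ such
  that, for all sufficiently large $n$, every carry circuit of depth
  $d$ and size at most $cn$ has more than $\varepsilon n$ negations.
\end{theorem}

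\begin{proof}
  We may assume $d \geq 3$. By Theorem~\ref{thm:AS} there is an $m$
  with $\kappa_{d-1}(m) > (2c+1)m$. Let $\delta = 1/(8m)$, let $M$ be
  given by Lemma~\ref{lem:restrict}, and let $\varepsilon = \delta/M$.
  Suppose that $n \geq 4m$ and that $C$ is a carry circuit of depth $d$
  with at most $cn$ gates and at most $\varepsilon n$ negations.

  We apply Lemma~\ref{lem:restrict} and then fix all variables on which
  some negation still depends. Altogether, at most
  $2\delta n = n/(4m)$ variables are fixed. Now every negation computes
  a constant. Replacing the negations and the fixed variables by
  constants gives a monotone circuit $C'$ for the restricted carries.

  The interval $[1,n]$ contains $\lfloor n/m \rfloor \geq 3n/(4m)$
  disjoint intervals of length $m$. At least $n/(2m)$ of them contain
  no position of a fixed variable. If $[i,j]$ lies in one of those,
  then the $j$-th output of $C'$ is $b$ at all resolutions of
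  $x_{[i,j],b}$. Being monotone, $C'$ is stable on $[i,j]$. By
  Lemma~\ref{lem:kernel}, the size of $C'$ is greater than
  $2cm \cdot n/(2m) = cn$. This is a contradiction.
\end{proof}

Note that negated variables count as negations. By De Morgan's laws,
every carry circuit can be transformed into one with the same depth,
twice the size, and at most $2n$ negations. Thus the number of
negations excluded by Theorem~\ref{thm:neg} is within a constant factor
of the unrestricted case.

\subsection{Circuits of depth three}

In depth three, unstable signals can be replaced by the Boolean letter
$\lQ = (1,0)$. It is the complement of $\lP$, so it satisfies every
literal which is false on $\lP$. The proof runs as follows. Each carry,
or its complement, is a disjunction of conjunctive normal forms. For
every output we construct about $\log n$ inputs whose carries originate
at different scales. The normal forms accepting these inputs cannot be
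shared between outputs. If one normal form handles two scales, then it
needs a clause which locates the origin of the more distant carry. A
random choice of the origins shows that, on average, each clause can do
this only a bounded number of times.

\begin{theorem}\label{thm:three}
  The minimal size of a carry circuit of depth three is
  $\Theta(n \log n)$.
\end{theorem}

\begin{proof}
  The upper bound is part of Theorem~\ref{thm:main}. For the lower
  bound consider a carry circuit of depth three and size $s$. By adding
  a dual copy of every gate, we obtain a circuit of depth three with
  $N \leq 2s + 4n + 2$ nodes in which only variables are negated and in
  which every node has a complementary node. A \emph{clause} is a node
  which is a literal, a constant, or an OR gate of depth one. A
  \emph{term} is a node which is a literal, a constant, or an AND gate
  of depth at most two. Every term is a conjunction of clauses, and
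  every node which is not an AND gate is a disjunction of terms.

  Let $m = 2^L$ be the largest power of two with $2m \leq n$. For each
  $j \in [1,m-1]$ there is a value $\beta = \beta_j$ such that the
  condition $c_{2j} = \beta$ is a disjunction of terms. We call them
  the \emph{terms of $j$}.

  The odd position $2a+1$ is called \emph{cell $a$}, for $a \geq 0$.
  A \emph{window of $j$} is a set of cells
  $W = [\,2a\,2^h,\, (2a+1)2^h - 1\,]$ with $a,h \geq 0$ such that
  $j - 2^h \in W$. The windows of $j$ correspond to the ones in the
  binary expansion of $j$, and they partition $[0,j-1]$. A set $W$ is a
  window of at most $\abs{W}$ numbers, and all these numbers have the
  same windows to the left of $W$.

  For every pair $(j,W)$, where $W$ is a window of $j$, we choose a
  cell in $W$ uniformly and independently at random. It is called the
  \emph{origin}. Let $\sigma_0 = (0,0)$ and $\sigma_1 = \lQ$; the
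  letter $\sigma_b$ sets the carry to $b$. The Boolean input
  $x(j,W,b)$ is defined as follows, with $\beta = \beta_j$.
  \begin{itemize}
  \item Even positions up to $2j$ have the letter $\lP$. Beyond $2j$,
    even positions have $\sigma_{1-\beta}$ and odd positions have
    $\lQ$.
  \item In $W$, and in every window of $j$ to the left of $W$, the
    cells before the origin have $\lQ$ and the cells after it have
    $\lP$. The origin has $\sigma_b$ in $W$ and $\sigma_{1-\beta}$ in
    these other windows.
  \item All cells in the windows of $j$ to the right of $W$ have $\lP$.
  \end{itemize}
  This input satisfies $c_{2j} = b$. Hence for each pair $(j,W)$ we can
  select a term of $j$ which is true at $x(j,W,\beta_j)$. The pair is
  \emph{repeated} if the same term is selected for some pair $(j,W')$
  with $W'$ to the right of $W$.

  \begin{claim}\label{clm:private}
    At most $2N$ pairs are not repeated.
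  \end{claim}

  \noindent
  \textit{Proof of Claim~\ref{clm:private}.}
  For fixed $j$, the pairs which are not repeated have distinct terms.
  Let $j < j'$ with $\beta_j = \beta_{j'} = \beta$. At
  $x(j,W,\beta)$ we have $c_{2j'} = 1-\beta$, so a term selected for
  $j$ is not a term of $j'$. Thus, for each value of $\beta$, a node is
  selected for at most one~$j$.~~~$\diamond$

  \medskip

  The \emph{$\beta$-half} of a window with at least two cells is its
  left half if $\beta = 1$ and its right half if $\beta = 0$. A pair
  $(j,W)$ is \emph{good} if $\abs{W} \geq 2$ and its origin lies in the
  $\beta_j$-half of $W$. For each $h \in [1,L-1]$ there are $m/2$ pairs
  with $\abs{W} = 2^h$. Therefore the expected number of good pairs is
  $m(L-1)/4$.

  \begin{claim}\label{clm:clause}
    The expected number of pairs which are both good and repeated is at
    most $4N$.
  \end{claim}

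  \noindent
  \textit{Proof of Claim~\ref{clm:clause}.}
  Let $(j,W)$ be good and repeated, let $W'$ be a window to the right
  of $W$ with the same term, and let $\beta = \beta_j$. This term is
  false at $x(j,W,1-\beta)$. We charge the pair to one of its clauses
  $\Gamma$ which is false there. For a cell $i$ let $\ell_i$ be the
  literal $g_{2i+1}$ if $\beta = 1$, and $\neg g_{2i+1}$ if
  $\beta = 0$. Since $\Gamma$ is true at $x(j,W,\beta)$, it contains
  $\ell_i$ for the origin $i$ of $(j,W)$.

  The clause $\Gamma$ is also true at $x(j,W',\beta)$. This input
  differs from $x(j,W,1-\beta)$ only in windows to the right of $W$,
  where the latter input has the letter $\lP$. Hence, in one of these
  windows, $\Gamma$ has a literal which is false on $\lP$. Let
  $a(\Gamma)$ be the last cell at which $\Gamma$ has such a literal. No
  cell $a \geq j$ qualifies, because these cells have the letter $\lQ$.
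  Thus $\max W < a(\Gamma) < j$, and $W$ is a window of $a(\Gamma)$.

  Now fix $\Gamma$ and $\beta$. We estimate the expected number of
  pairs with $\beta_j = \beta$ which are charged to $\Gamma$. Call a
  cell $i$ of a window \emph{quiet} if no literal of $\Gamma$ in this
  window is true when the window reads
  $\lQ \cdots \lQ\, \sigma_{1-\beta}\, \lP \cdots \lP$ with
  $\sigma_{1-\beta}$ at $i$. Suppose that $\Gamma$ contains $\ell_i$.
  If $\beta = 1$, then $\ell_i$ is true on $\lQ$, so no cell to the
  right of $i$ in the same window is quiet. If $\beta = 0$, then
  $\ell_i$ is true on $\lP$, so no cell to the left of $i$ in the same
  window is quiet. Call a window of $a(\Gamma)$ \emph{critical} if it
  has at least two cells and its $\beta$-half contains a quiet cell $i$
  such that $\ell_i$ occurs in $\Gamma$. By what we have just seen,
  this cell is unique, and all quiet cells of a critical window lie in
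  its $\beta$-half.

  If $(j,W)$ is charged to $\Gamma$, then $W$ is critical and the
  origin of $(j,W)$ is this unique cell. Moreover, the origins for $j$
  in all windows to the left of $W$ are quiet. If $t$ of these windows
  are critical, then all this happens with probability at most
  $2^{-t}/\abs{W}$. At most $\abs{W}$ numbers $j$ have the window $W$,
  and different critical windows have different values of $t$. The
  expected charge is therefore at most $\sum_{t \geq 0} 2^{-t} = 2$.
  Summing over $\Gamma$ and $\beta$ proves the claim.~~~$\diamond$

  \medskip

  Claims~\ref{clm:private} and~\ref{clm:clause} together give
  $m(L-1)/4 \leq 6N$. Since $m > n/4$ and $N \leq 2s+4n+2$, we obtain
  $s = \Omega(n \log n)$.
\end{proof}

Thus, in depth three, neither negations nor hazards save more than a
constant factor in the number of gates.

\end{document}
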